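# A direct proof of the Chang–Zhu correspondence between cotorsion pairs and rooted cluster subalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang and Zhu related the cotorsion pairs in a 2-Calabi–Yau triangulated category to complete pairs of rooted cluster subalgebras. We prove this correspondence inside the given category, without Calabi–Yau reduction or a decomposition theorem. The inverse map is explicit, and the required triangles come from one factorization of a 2×2 matrix. We also show that the correspondence, as originally stated, can fail in infinite rank, and we give the exact condition under which it holds.

## 1. The theorem

### Setting

Let $k$ be an algebraically closed field and $\mathcal C$ a $k$-linear, Hom-finite, Krull–Schmidt, 2-Calabi–Yau triangulated category. Subcategories are full and closed under isomorphisms, finite sums and summands. Put
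$$E(M,N)=\operatorname{Hom}(M,N[1]),\qquad \mathcal D^\circ=\{M: E(\mathcal D,M)=0\}.$$
We use without comment that $E(M,N)=0$ if and only if $E(N,M)=0$.

A subcategory $\mathcal D\subseteq\mathcal X$ is *$\mathcal X$-cluster tilting* if it is functorially finite in $\mathcal X$ and $\mathcal D=\mathcal X\cap\mathcal D^\circ$. For $\mathcal X=\mathcal C$ we say *cluster tilting*. We assume that $\mathcal C$ has a cluster structure: the quivers of its cluster tilting subcategories have no loops or 2-cycles.

As in [CZ], a *cotorsion pair* is a pair $(\mathcal X,\mathcal Y)$ of functorially finite subcategories with $E(\mathcal X,\mathcal Y)=0$ and $\mathcal C=\mathcal X*\mathcal Y[1]$. Its *core* is $\mathcal X\cap\mathcal Y$. It is a *t-structure* if $\mathcal X[1]\subseteq\mathcal X$.

Fix a cluster tilting subcategory $\mathcal T$, with indecomposables $T_i$ ($i\in K$) and quiver $Q$. Fix a functorially finite subcategory $\mathcal I=\operatorname{add}\{T_i:i\in F\}$. (Cores are always functorially finite; see the end of §2.) Let $P=K\setminus F$, and let $Q_P$ be the full subquiver on $P$. Call $S\subseteq P$ *closed* if it is a union of connected components of $Q_P$.

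Let $(b_{ij})$ be the skew-symmetric matrix of $Q$. Its submatrices define the following rooted cluster algebras, with initial variables $x_i$ and with frozen variables not inverted.

| Algebra | Exchangeable indices | Frozen indices |
|---|---|---|
| $\mathcal A(\mathcal T)$ | $K$ | none |
| $\mathcal A_S$, for $S\subseteq P$ | $S$ | $F$ |
| $\overline{\mathcal A}$ | $P$ | none |

For a subcategory $\mathcal X$, put $S(\mathcal X)=\{i\in P:T_i\in\mathcal X\}$. In [CZ], the algebras $\mathcal A_P$, $\mathcal A_{S(\mathcal X)}$ and $\overline{\mathcal A}$ are written $\mathcal A(\mathcal T_{\mathcal I})$, $\mathcal A(\mathcal T_{\mathcal X}\oplus\mathcal I)$ and $\mathcal A(\mathcal T\setminus\mathcal I)$.

A *rooted cluster morphism* [ADS] is a ring homomorphism with two properties:

- It sends initial variables to initial variables or integers, and exchangeable ones to exchangeable ones or integers.
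- It commutes with each mutation sequence whose image is again a mutation sequence.

A *rooted cluster subalgebra* is given by an injective rooted cluster morphism. *Gluing* two rooted cluster algebras along $F$ means taking the union of their initial ice quivers, with the two copies of $F$ identified.

A *complete pair* with coefficient set $x_F=\{x_i:i\in F\}$ distributes the components of $Q_P$ between two subalgebras [CZ, Definition 2.27]. Thus it is a pair $(\mathcal A_S,\mathcal A_{P\setminus S})$ with $S$ closed. As in the theorem of [CZ], both members carry all of $x_F$ as frozen variables.

Finally, consider the subcategories additively generated by the objects reachable by mutation:

- $\mathcal R$, starting from $\mathcal T$;
- $\mathcal R_P$, starting from $\mathcal T$ and never mutating at $F$;
- $\mathcal R_{\mathcal X}$, starting from $\mathcal T\cap\mathcal X$ and mutating inside $\mathcal X$, never at $F$;
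- $\overline{\mathcal R}$, starting from $\mathcal T/[\mathcal I]$ and mutating in the subfactor category $\mathcal I^\circ/[\mathcal I]$.

In each case, mutation replaces an indecomposable by the cone of its minimal left approximation by the remaining ones. Let $p:\mathcal R_P\to\overline{\mathcal R}$ delete the summands in $\mathcal I$. Let $\varphi$ and $\overline\varphi$ be the cluster maps on $\mathcal R$ and $\overline{\mathcal R}$, recalled in §4.

### Statement

Consider the condition

> $(*)$ If $i,j$ lie in different components of $Q_P$, then every morphism $T_i\to T_j$ factors through $\mathcal I$.

**Theorem 1** (cf. [CZ, Theorem 3.13]). *In (1) and (5), let $(\mathcal X,\mathcal Y)$ be a cotorsion pair with core $\mathcal I$.*

1. *The subcategory $\mathcal T\cap\mathcal X$ is $\mathcal X$-cluster tilting, and likewise for $\mathcal Y$. There are inclusions of rooted cluster subalgebras $\mathcal A_{S(\mathcal X)},\mathcal A_{S(\mathcal Y)}\subseteq\mathcal A_P\subseteq\mathcal A(\mathcal T)$, and $\mathcal A_P$ is the gluing of the first two along $F$.*
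2. *If $(*)$ holds, every rooted cluster subalgebra of $\mathcal A(\mathcal T)$ with coefficient set $x_F$ is $\mathcal A_{S(\mathcal X)}$ for some cotorsion pair $(\mathcal X,\mathcal Y)$ with core $\mathcal I$.*
3. *The map $(\mathcal X,\mathcal Y)\mapsto(\mathcal A_{S(\mathcal X)},\mathcal A_{S(\mathcal Y)})$ is an injection from cotorsion pairs with core $\mathcal I$ to complete pairs with coefficient set $x_F$. It is a bijection if $(*)$ holds. For $\mathcal I=0$, its domain is the set of t-structures.*
4. *Setting $x_i=1$ for $i\in F$ defines a surjective rooted cluster morphism $\pi:\mathcal A_P\to\overline{\mathcal A}$.*
5. *The following diagram is well defined and commutes:*
$$\begin{array}{ccccc}
\mathcal R_{\mathcal X}&\subseteq&\mathcal R_P&\subseteq&\mathcal R\\
\downarrow\varphi&&\downarrow\varphi&&\downarrow\varphi\\
\mathcal A_{S(\mathcal X)}&\subseteq&\mathcal A_P&\subseteq&\mathcal A(\mathcal T).
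\end{array}$$
*Moreover, $\pi\varphi=\overline\varphi p$ on $\mathcal R_P$.*

*Condition $(*)$ is automatic when $P$ is finite. In general it is necessary both for the conclusion of (2) and for surjectivity in (3).*

If $\mathcal C$ has a cluster tilting object, then $K$ is finite, because all cluster tilting subcategories have the same number of indecomposables [DK]. So the result announced in the abstract of [CZ] is proved here with no extra hypothesis.

The body of [CZ] states (2) and (3) for infinite $K$ as well, without $(*)$. **In that generality they are false**, as §5 shows. Theorem 1 proves them in every case where they are true.

### Previous proofs and what is new

The proof in [CZ] passes to the subfactor $\mathcal I^\circ/[\mathcal I]$, decomposes it, and lifts the result back to $\mathcal C$. It uses four structural results:

- the triangulated structure on the subfactor [IY];
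- its decomposition by a cotorsion pair [BIRS, Proposition II.2.3];
- the theorem that a decomposition of a cluster tilting subcategory induces one of the ambient Calabi–Yau category [ZZ2];
- the correspondence between cotorsion pairs before and after reduction [ZZ1].

The extension to extriangulated categories with cluster tilting objects [CZZ] also goes through triangulated quotients. Another proof of the third ingredient is given in [SvR, Theorem B.9]. I know of no earlier proof of the correspondence that avoids reduction.

Our proof of (1)–(3) uses none of these four results. They are replaced by §2, which needs only the triangulated axioms, Krull–Schmidt and Wakamatsu's lemma. The subfactor appears only because (4) and (5) are statements about it.

The new contributions are the formula for the inverse map, its verification in Steps 1–3 of §2, and the correction in infinite rank. Steps 4–6 use standard approximation arguments and Schanuel's trick to recover the part of [BIRS, Proposition II.2.3] that we need. Lemma 4 is the usual comparison of exchange relations, as in [ADS] and [CZ, §2], and is proved in full.

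## 2. Cotorsion pairs are splittings

We omit the third arrow of a triangle. For a triangle $A\to B\to C$, the long exact sequences give two rules.

- **(E)** If $E(C,N)=0$, every map $A\to N$ extends to $B$. The converse holds if $E(B,N)=0$.
- **(L)** If $E(N,A)=0$, every map $N\to C$ lifts to $B$. The converse holds if $E(N,B)=0$.

Complete a minimal right $\mathcal T$-approximation of an object $M$ to a triangle
$$M_1\xrightarrow{f}M_0\to M.$$
By (L), $M_1\in\mathcal T^\circ=\mathcal T$. By minimality, $f$ is radical. We call this triangle the *presentation* of $M$.

A *splitting* is an ordered pair $(\mathcal U,\mathcal V)$ of subcategories such that $\mathcal T=\operatorname{add}(\mathcal U\cup\mathcal V)$, $\mathcal U\cap\mathcal V=\mathcal I$, and all maps between $\mathcal U$ and $\mathcal V$, in either direction, factor through $\mathcal I$.

**Theorem 2.** *The map $(\mathcal X,\mathcal Y)\mapsto(\mathcal T\cap\mathcal X,\mathcal T\cap\mathcal Y)$ is a bijection from cotorsion pairs with core $\mathcal I$ to splittings. Its inverse sends $(\mathcal U,\mathcal V)$ to*
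$$\begin{aligned}
\mathcal X&=\{M\in\mathcal V^\circ:\text{every summand of }M\text{ lying in }\mathcal T\text{ lies in }\mathcal U\},\\
\mathcal Y&=\{M\in\mathcal U^\circ:\text{every summand of }M\text{ lying in }\mathcal T\text{ lies in }\mathcal V\}.
\end{aligned}\tag{2.1}$$
*Moreover, $\mathcal U$ is $\mathcal X$-cluster tilting and $\mathcal V$ is $\mathcal Y$-cluster tilting.*

**Proof.** Start with a splitting and define $\mathcal X,\mathcal Y$ by (2.1). They are subcategories by Krull–Schmidt. Clearly $\mathcal T\cap\mathcal X=\mathcal U$ and $\mathcal T\cap\mathcal Y=\mathcal V$. Since $\mathcal U^\circ\cap\mathcal V^\circ=\mathcal T$, we also have
$$\mathcal X\cap\mathcal Y=\mathcal I,\qquad \mathcal X\cap\mathcal U^\circ=\mathcal U.$$

**Step 1. If $M\in\mathcal X$, its presentation has $M_0,M_1\in\mathcal U$.**

By (E), every map from $M_1$ to $\mathcal V$ factors through $f$, and so is radical. Hence $M_1$ has no nonzero summand in $\mathcal V$, and $M_1\in\mathcal U$.

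Suppose $q:M_0\to W$ is a split epimorphism with $W$ indecomposable and not in $\mathcal U$. Then $W\in\mathcal V$, so $qf$ factors as $M_1\xrightarrow{a}J\xrightarrow{c}W$ with $J\in\mathcal I$. By (E), $a=sf$ for some $s$. Thus $(q-cs)f=0$, and $q-cs$ factors through $M$.

Since $W\notin\mathcal I$, the map $c$ is radical, so $q-cs$ is still a split epimorphism. Hence $W$ is a summand of $M$, contrary to (2.1). This proves the claim.

In particular, objects of $\mathcal X$ have right $\mathcal U$-approximations. The same argument in $\mathcal C^{\mathrm{op}}$ gives left ones, so $\mathcal U$ is $\mathcal X$-cluster tilting. The corresponding statements for $\mathcal Y$ and $\mathcal V$ follow by symmetry.

**Step 2. $E(\mathcal X,\mathcal Y)=0$.**

Take the presentations $X_1\to X_0\to X$ and $Y_1\to Y_0\to Y$ of $X\in\mathcal X$ and $Y\in\mathcal Y$. Any map $X_1\to Y$ lifts to $Y_0$, because $E(X_1,Y_1)=0$. The lift extends to $X_0$, because $Y_0\in\mathcal V$ gives $E(X,Y_0)=0$. Finally, $X_0\in\mathcal U$ gives $E(X_0,Y)=0$. So $E(X,Y)=0$ by (E).

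**Step 3. $\mathcal C=\mathcal X*\mathcal Y[1]$.**

By its presentation, any object $M$ is the cone of a map
$$f=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}:U_1\oplus V_1\longrightarrow U_0\oplus V_0,\qquad U_i\in\mathcal U,\ V_i\in\mathcal V.$$
We can factor $\gamma$ as $U_1\xrightarrow{a}J\xrightarrow{c}V_0$, with $a$ a left and $c$ a right $\mathcal I$-approximation. Indeed, $\gamma$ factors through $\mathcal I$, so $\gamma=c'a'$ with $a'$ a left $\mathcal I$-approximation. Choose a right $\mathcal I$-approximation $c''$ of $V_0$, and put $a=\binom{a'}{0}$ and $c=(c'\ \ c'')$.

Now factor $f$ through $U_0\oplus J\oplus V_1$:
$$\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}
=\begin{pmatrix}1&0&0\\0&c&\delta\end{pmatrix}
\begin{pmatrix}\alpha&\beta\\a&0\\0&1\end{pmatrix}.\tag{2.2}$$
Define $X$ and $Y$ by the triangles
$$U_1\xrightarrow{\binom{\alpha}{a}}U_0\oplus J\longrightarrow X,\qquad
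Y\longrightarrow J\oplus V_1\xrightarrow{(c\ \ \delta)}V_0.$$
The right factor in (2.2) has cone $X$, since a row operation removes $\beta$. The left factor has cone $Y[1]$. The octahedral axiom therefore gives a triangle
$$X\to M\to Y[1].$$

Every map from $U_1$ to $\mathcal V$ factors through $\mathcal I$, and hence through $a$. So $X\in\mathcal V^\circ$ by (E). If $W\in\mathcal T$ is a summand of $X$, its inclusion lifts to $U_0\oplus J$ by (L), so $W\in\mathcal U$. Thus $X\in\mathcal X$.

Dually, every map from $\mathcal U$ to $V_0$ factors through $c$, so $Y\in\mathcal U^\circ$ by (L). The projection of $Y$ onto a summand $W\in\mathcal T$ extends to $J\oplus V_1$ by (E), so $W\in\mathcal V$. Thus $Y\in\mathcal Y$, proving the claim.

By symmetry, also $\mathcal C=\mathcal Y*\mathcal X[1]$. By Step 2, these two families of triangles and their shifts provide left and right approximations by both $\mathcal X$ and $\mathcal Y$. Hence (2.1) is a cotorsion pair with core $\mathcal I$.

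*Conversely, let $(\mathcal X,\mathcal Y)$ be any cotorsion pair with core $\mathcal I$.*

**Step 4. $\mathcal X=\mathcal Y^\circ$, $\mathcal Y=\mathcal X^\circ$, and $(\mathcal Y,\mathcal X)$ is a cotorsion pair.**

If $M\in\mathcal Y^\circ$, the second map of its triangle $X\to M\to Y[1]$ vanishes, so $M\in\mathcal X$. If $M\in\mathcal X^\circ$, the first map of the corresponding triangle for $M[1]$ vanishes, so $M\in\mathcal Y$. In particular, both subcategories are closed under extensions.

Wakamatsu's lemma [J, Lemma 2.1] says that, for an extension-closed subcategory $\mathcal D$, the cone of a minimal right $\mathcal D$-approximation lies in $\mathcal D^\circ[1]$. Applied to $\mathcal Y$, it gives $\mathcal C=\mathcal Y*\mathcal X[1]$.

**Step 5. Maps between $\mathcal X$ and $\mathcal Y$ factor through $\mathcal I$.**

Let $Y\in\mathcal Y$. Since $Y[1]\in\mathcal Y*\mathcal X[1]$, there is a triangle
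$$Y\xrightarrow{a}J\to Y',\qquad J\in\mathcal X,\ Y'\in\mathcal Y.\tag{2.3}$$
Closure under extensions gives $J\in\mathcal I$. By (E), every map from $Y$ to $\mathcal X$ factors through $a$. The other direction is symmetric.

**Step 6. Every indecomposable $M\in\mathcal T$ lies in $\mathcal X$ or in $\mathcal Y$.**

Take a triangle $Y\xrightarrow{f}X\to M$ with $X\in\mathcal X$ and $Y\in\mathcal Y$, and take (2.3) for this $Y$. Then $f$ factors through $a$. Also $a$ factors through $f$, since $E(M,J)=0$. Row operations therefore turn $\binom fa:Y\to X\oplus J$ into either $\binom f0$ or $\binom 0a$. Comparing cones gives
$$M\oplus J\cong X\oplus Y',$$
and the claim follows by Krull–Schmidt.

By Steps 5 and 6, $(\mathcal T\cap\mathcal X,\mathcal T\cap\mathcal Y)$ is a splitting. Let $(\mathcal X',\mathcal Y')$ be the pair that (2.1) assigns to it. The formula shows that $\mathcal X\subseteq\mathcal X'$ and $\mathcal Y\subseteq\mathcal Y'$. Hence
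$$\mathcal X'\subseteq(\mathcal Y')^\circ\subseteq\mathcal Y^\circ=\mathcal X.$$
So $\mathcal X'=\mathcal X$, and likewise $\mathcal Y'=\mathcal Y$. The two constructions are mutually inverse. ∎

Steps 4 and 5 use no assumption on the core. A left $\mathcal Y$-approximation $M\to Y$, followed by the map $a$ of (2.3), is a left approximation by the core. Together with the dual argument, this shows that every core is functorially finite.

## 3. Quivers and seeds

For $S\subseteq P$, put $\mathcal T_S=\operatorname{add}\{T_i:i\in S\cup F\}$. Every splitting has the form $(\mathcal T_S,\mathcal T_{P\setminus S})$ for a unique $S$.

**Lemma 3.** *The quiver of $\mathcal T/[\mathcal I]$ is $Q_P$. If $S$ gives a splitting, then $S$ is closed. Every closed set gives a splitting if and only if $(*)$ holds, and $(*)$ holds when $P$ is finite.*

**Proof.** For $i,j\in P$, a map $T_i\to T_j$ that factors through $\mathcal I$ lies in $\operatorname{rad}^2_{\mathcal T}$. This proves the first two assertions.

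Condition $(*)$ clearly makes every closed set give a splitting. For the converse, take $S$ to be a single component.

If $P$ is finite, the endomorphism algebra of $\bigoplus_{i\in P}T_i$ in $\mathcal T/[\mathcal I]$ is basic and finite-dimensional. It is therefore spanned by the paths of its quiver. No path joins different components, so $(*)$ holds. ∎

For a word $w$ in the exchangeable indices, write $x_{i,w}$ for the variable in position $i$ after mutating along $w$. In $\overline{\mathcal A}$, write $\overline x_{i,w}$. Recall that mutation at $j$ is given by
$$x_jx_j'=\prod_{b_{ij}>0}x_i^{b_{ij}}+\prod_{b_{ij}<0}x_i^{-b_{ij}},\qquad
b'_{il}=\begin{cases}-b_{il}&\text{if }j\in\{i,l\},\\ b_{il}+\frac12\big(|b_{ij}|b_{jl}+b_{ij}|b_{jl}|\big)&\text{otherwise.}\end{cases}\tag{3.1}$$

**Lemma 4.**

*(a) Let $S$ be closed, $w$ a word in $S$, and $i\in S\cup F$. Then $x_{i,w}$ is the same in $\mathcal A_S$ and in $\mathcal A(\mathcal T)$. Hence $\mathcal A_S\subseteq\mathcal A_P\subseteq\mathcal A(\mathcal T)$ are inclusions of rooted cluster subalgebras.*

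*(b) Let $g:\mathcal B\to\mathcal A(\mathcal T)$ be an injective rooted cluster morphism that maps the frozen variables onto $x_F$. Then $g$ is a rooted cluster isomorphism onto $\mathcal A_S$ for a closed set $S$.*

*(c) Setting $x_i=1$ for $i\in F$ defines a ring homomorphism $\pi:\mathcal A_P\to\overline{\mathcal A}$ with $\pi(x_{i,w})=\overline x_{i,w}$ for all $i\in P$ and all words $w$ in $P$.*

**Proof.** (a) The columns indexed by $S$ vanish outside the rows $S\cup F$. By (3.1), mutation at $j\in S$ preserves this property and commutes with restriction to the $(S\cup F)\times S$ block. So the exchange relations along $w$ agree. For the last assertion, apply this to both $S$ and the closed set $P$.

(b) No initial variable $y$ maps to an integer $n$, since otherwise $g(y-n)=0$. So $g$ identifies the exchangeable indices of $\mathcal B$ with a set $S\subseteq P$, and the frozen ones with $F$.

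Write $y_{i,w}$ for the cluster variables of $\mathcal B$. Then $g(y_{i,w})=x_{i,w}$, by induction on the length of $w$: the next variable to be mutated always has an exchangeable image, so $g$ commutes with that mutation too.

In particular, for $j\in S$, the binomial $x_jx_j'=g(y_jy_j')$ involves only variables indexed by $S\cup F$. By (3.1), all neighbours of $j$ lie in $S\cup F$. Thus $S$ is closed. By (a), $g$ matches the cluster variables of $\mathcal B$ with those of $\mathcal A_S$ along every word, which proves the claim.

(c) The substitution is a ring homomorphism on the ring of fractions whose denominators remain nonzero after substitution. By (3.1), every cluster variable is a quotient of nonzero polynomials with nonnegative coefficients, so it is a unit of this ring.

The $P\times P$ block mutates independently of the rows $F$. Hence the substitution takes each exchange relation of $\mathcal A_P$ to the corresponding relation of $\overline{\mathcal A}$. The claim follows by induction on the length of $w$. ∎

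## 4. Proof of Theorem 1

**(1)** Theorem 2 gives the cluster tilting assertion. With Lemma 3, it also shows that $S(\mathcal X)$ and $S(\mathcal Y)$ are complementary closed subsets of $P$. Lemma 4(a) gives the inclusions. No arrow joins the two subsets, which is the gluing assertion.

**(2) and (3)** By Theorem 2, cotorsion pairs with core $\mathcal I$ correspond bijectively to the sets $S$ that give splittings. Complete pairs correspond to closed sets by definition. Rooted cluster subalgebras with coefficient set $x_F$ correspond to closed sets by Lemma 4(a),(b).

By Lemma 3, the sets that give splittings are closed, and they exhaust the closed sets exactly when $(*)$ holds. This proves (2), the assertions about the map in (3), and the necessity of $(*)$. Lemma 3 also gives $(*)$ for finite $P$.

It remains to identify the t-structures. If $\mathcal X[1]\subseteq\mathcal X$ and $J$ is in the core, then $\operatorname{End}(J[1])=E(J[1],J)=0$, so $J=0$. Conversely, if the core is zero, then $\operatorname{Hom}(\mathcal X,\mathcal Y)=0$ by Step 5. Hence $\mathcal X[1]\subseteq\mathcal Y^\circ=\mathcal X$.

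**(4)** By Lemma 4(c), $\pi$ commutes with all mutation sequences, and its image contains every cluster variable of $\overline{\mathcal A}$. By Lemma 3, $\overline{\mathcal A}$ is indeed the cluster algebra of $\mathcal T/[\mathcal I]$.

**(5)** We recall the standard facts on which the definitions in this part rest.

*Mutation* ([IY, Theorem 5.3], [BIRS, Theorem II.1.6]). Each $T_j$ has a unique indecomposable replacement $T_j^*\not\cong T_j$ giving a cluster tilting subcategory $\mu_j\mathcal T$. Its quiver is $\mu_jQ$, and $\dim E(T_j,T_j^*)=1$. The two non-split triangles between $T_j$ and $T_j^*$ consist of minimal approximations by the other $T_i$. Their middle terms are $\bigoplus_{b_{ij}>0}T_i^{b_{ij}}$ and $\bigoplus_{b_{ij}<0}T_i^{-b_{ij}}$.

*Cluster maps* ([BIRS], [FK]; for existence see [JP, §2]). The map $\varphi$ sends $T_i$ to $x_i$ and direct sums to products. If $\dim E(M,N)=1$, then $\varphi(M)\varphi(N)$ is the sum of its values on the middle terms of the two non-split triangles. Write $T_{i,w}$ for the object in position $i$ after mutating along $w$. Comparison with (3.1) gives, by induction,
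$$\varphi(T_{i,w})=x_{i,w}.\tag{4.1}$$

*The subfactor* ([IY, Theorems 4.2, 4.7, 4.9]). The category $\mathcal I^\circ/[\mathcal I]$ is 2-Calabi–Yau triangulated. The map $\mathcal T'\mapsto\mathcal T'/[\mathcal I]$ is a bijection from the cluster tilting subcategories of $\mathcal C$ containing $\mathcal I$ to those of the subfactor.

Now let $S=S(\mathcal X)$ and $j\in S$. Since $S$ is closed, the middle terms of the exchange triangles of $T_j$ lie in $\mathcal T\cap\mathcal X$. So mutation inside $\mathcal X$ also replaces $T_j$ by $T_j^*$. This object is indecomposable, lies in $(\mathcal T\cap\mathcal Y)^\circ$, and is not in $\mathcal T$. Hence $T_j^*\in\mathcal X$ by (2.1).

Repeating the argument with $\mu_j\mathcal T$ in place of $\mathcal T$, we obtain
$$\mathcal R_{\mathcal X}=\operatorname{add}\{T_{i,w}:i\in S\cup F,\ w\text{ a word in }S\}\subseteq\mathcal R_P.$$
The diagram now follows from (4.1) and Lemma 4(a).

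Passing to the subfactor deletes the vertices $F$ from each quiver, by Lemma 3. So the subfactor has a cluster structure, and (4.1) applies there too. By uniqueness of replacements, passing to the subfactor commutes with mutation at indices in $P$. Thus, for $i\in P$ and $w$ a word in $P$,
$$\overline\varphi(pT_{i,w})=\overline x_{i,w}=\pi(x_{i,w})=\pi\varphi(T_{i,w}).$$
For $i\in F$, the two outer terms equal $1$. Both $\overline\varphi p$ and $\pi\varphi$ send sums to products, so they agree on $\mathcal R_P$. ∎

## 5. Condition $(*)$ can fail

Let $\mathcal C$ be the Holm–Jørgensen cluster category of type $A_\infty$. We use the following facts from [HJ].

- The category satisfies our standing assumptions, including having a cluster structure (Remark 1.2 and Theorem C). Its indecomposables are the arcs $(i,j)$, with integers $i\le j-2$.
- A maximal non-crossing set of arcs with a fountain gives a cluster tilting subcategory (Theorems A and B). A *fountain* is an integer at which infinitely many arcs end from each side.
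- For an arc $x=(i,j)$, put
$$N^+(x)=\{(r,s):i\le r\le j-2,\ s\ge j\},\qquad N^-(x)=\{(r,s):r\le i-2,\ i\le s\le j-2\}.$$
Then $\operatorname{Hom}(x,y)\ne0$ exactly when $y\in N^+(x)\cup N^-(x)$ (Proposition 2.2).
- If $y,z\in N^-(x)$ and $z\in N^+(y)$, then every map $x\to z$ factors through $y$ (Lemma 2.7).

Take $\mathcal I=0$, and let $\mathcal T$ be given by the fountain triangulation
$$L_m=(-m,0),\qquad R_n=(0,n),\qquad m,n\ge2.$$
For all $m,n$, the facts above give
$$\operatorname{Hom}(L_m,R_n)=0,\qquad \operatorname{Hom}(R_n,L_m)\ne0.$$
They also show that every map $R_n\to L_m$ factors through $L_{m+1}$, and so lies in $\operatorname{rad}^2_{\mathcal T}$. Thus no arrow of $Q$ joins an $L_m$ to an $R_n$, and $(*)$ fails.

Since $Q$ is disconnected, there are at least four complete pairs without coefficients. But every $R_n$ has a nonzero map to every $L_m$, so the only splittings are $(\mathcal T,0)$ and $(0,\mathcal T)$. By Theorem 2, there are exactly two cotorsion pairs with core $0$. Neither gives the rooted cluster subalgebra on the vertices $R_n$. This contradicts parts (2) and (3) of [CZ, Theorem 3.13] as stated.

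Dropping functorial finiteness from the definition would not restore surjectivity. Every t-structure satisfies $\operatorname{Hom}(\mathcal X,\mathcal Y)=0$, so none has all $R_n\in\mathcal X$ and all $L_m\in\mathcal Y$.

The step that fails in [CZ] is in the proof of part (2), where the absence of arrows is taken to imply the absence of morphisms modulo $\mathcal I$. That implication is exactly $(*)$.

## References

The numbering of results in [CZ] and [HJ] follows the arXiv versions.

[ADS] I. Assem, G. Dupont, R. Schiffler, *On a category of cluster algebras*, J. Pure Appl. Algebra 218 (2014), 553–582.

[BIRS] A. B. Buan, O. Iyama, I. Reiten, J. Scott, *Cluster structures for 2-Calabi–Yau categories and unipotent groups*, Compos. Math. 145 (2009), 1035–1079.

[CZ] W. Chang, B. Zhu, *On rooted cluster morphisms and cluster structures in 2-Calabi–Yau triangulated categories*, J. Algebra 458 (2016), 387–421; arXiv:1410.5702.

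[CZZ] W. Chang, P. Zhou, B. Zhu, *Cluster subalgebras and cotorsion pairs in Frobenius extriangulated categories*, arXiv:1610.05006.

[DK] R. Dehy, B. Keller, *On the combinatorics of rigid objects in 2-Calabi–Yau categories*, Int. Math. Res. Not. (2008).

[FK] C. Fu, B. Keller, *On cluster algebras with coefficients and 2-Calabi–Yau categories*, Trans. Amer. Math. Soc. 362 (2010), 859–895.

[HJ] T. Holm, P. Jørgensen, *On a cluster category of infinite Dynkin type, and the relation to triangulations of the infinity-gon*, Math. Z. 270 (2012), 277–295; arXiv:0902.4125.

[IY] O. Iyama, Y. Yoshino, *Mutation in triangulated categories and rigid Cohen–Macaulay modules*, Invent. Math. 172 (2008), 117–168.

[J] P. Jørgensen, *Auslander–Reiten triangles in subcategories*, J. K-Theory 3 (2009), 583–601.

[JP] P. Jørgensen, Y. Palu, *A Caldero–Chapoton map for infinite clusters*, Trans. Amer. Math. Soc. 365 (2013), 1125–1147.

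[SvR] J. Šťovíček, A.-C. van Roosmalen, *2-Calabi–Yau categories with a directed cluster-tilting subcategory*, arXiv:1611.03836.

[ZZ1] Y. Zhou, B. Zhu, *Mutation of torsion pairs in triangulated categories and its geometric realization*, Algebr. Represent. Theory 21 (2018), 817–832.

[ZZ2] Y. Zhou, B. Zhu, *T-structures and torsion pairs in a 2-Calabi–Yau triangulated category*, J. Lond. Math. Soc. 89 (2014), 213–234; arXiv:1210.6424.
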